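# Kinetic and chemical equilibration from the resummation of pinch singularities in non-equilibrium quantum field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinch singularities are commonly removed by dressing the propagators self-consistently with the Hartree and sunset diagrams. We determine what this resummation does at all times, for homogeneous, isotropic states of weakly coupled $\lambda\phi^4$ theory in $3+1$ dimensions with a momentum cutoff. Whenever the Boltzmann equation relaxes the initial distribution to a non-condensed Bose distribution, we prove that the resummed equation has a global solution, and we give its occupation numbers up to an error $O(\lambda^{1/3})$ that is uniform in time. The Boltzmann equation holds on the scale $\lambda^{-2}$. Thermal equilibrium is in general reached only on the scale $\lambda^{-4}$, through a second golden rule for $2\leftrightarrow4$ processes, which we derive. Its rate lacks all interference terms and tends to $7/16$ of the tree-level rate at low temperature.

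---

Quantum fields far from equilibrium are usually described by Green's functions on a closed time path. Their perturbative expansion contains products of retarded and advanced propagators with the same momentum. These pinch singularities cancel in thermal equilibrium [1], but not for general distributions [2]. Greiner and Leupold [3] showed that for the sunset diagram of $\phi^4$ theory the singular term is Fermi's golden rule, $\Delta n=\Gamma_{\rm eff}T$, where $T$ is the duration of the interaction. They further argued that the self-consistent Dyson–Schwinger (Kadanoff–Baym) equation removes the singularities and reduces to the Boltzmann equation in a Markov approximation. They concluded that thermal equilibrium is reached in a time set by the inverse damping rate.

The first two points have since been developed with the dynamical renormalization group [4], finite-time perturbation theory [5] and WKB methods [6]. The last is more delicate, because binary collisions conserve particle number. Numerical solutions of the Kadanoff–Baym equation show fast kinetic equilibration followed by slow decay of a chemical potential [7–9]. The closest analytical work is that of Garbrecht and Konstandin [10], who traced such a separation of scales to off-shell effects within the gradient expansion. The role of $2\leftrightarrow4$ processes is known from formal kinetic theory [11–13], and it has been noticed that low self-consistent truncations omit some of the relevant graphs [14,15]. Rigorous kinetic limits have been obtained for other systems [16–19], on bounded intervals of the kinetic time. To our knowledge the chemical stage has not been derived from the Kadanoff–Baym equation with control of the errors.

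Here we derive both stages, with one error bound valid for all times. We use no gradient expansion and no quasi-particle ansatz. We borrow the Langevin form of the propagator from [20], the WKB idea from [6], the use of the decay of cubed propagators from [17], and the method of normal forms from [21].

We consider a real scalar field of mass $m>0$ with interaction $\lambda\phi^4/4!$, in a homogeneous and isotropic state with vanishing mean field. Momenta are restricted to $k\le\Lambda$. The cutoff is fixed and satisfies $\Lambda>\sqrt3\,m$, so that two particles can produce four. We write
$$\omega=\sqrt{k^2+m^2},\qquad \int_k=\int_{k\le\Lambda}\frac{d^3k}{(2\pi)^3},\qquad X^\vee(r)=\int_k e^{i\vec k\cdot\vec x}X(k),\quad r=|\vec x| .$$
The convolution $X*Y*Z$ is the Fourier transform of $X^\vee Y^\vee Z^\vee$, restricted to $k\le\Lambda$. Functions of $k\in[0,\Lambda]$ are measured in the submultiplicative norm $\|X\|=\sup|X|+{\rm Var}\,X$, where Var is the total variation.

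Let $W(t,t')=\overline{W(t',t)}$ be the Wightman function $iD^>$ of the mode $k$, and put $F={\rm Re}\,W$ and $\rho=-2\,{\rm Im}\,W$. The resummed equation of [3] reads
$$(\partial_t^2+E(t)^2)W(t,t')=J(t,t'):=\int_0^tK(t,s)W(s,t')\,ds+\int_0^{t'}S(t,s)\rho(t',s)\,ds, \tag{1}$$
$$S=\frac{\lambda^2}{6}W*W*W,\qquad K=-2\,{\rm Im}\,S,\qquad E^2=\omega^2+M,\qquad M(t)=\frac\lambda2\int_kF(t,t). \tag{2}$$
For $\sigma=\pm1$, the operator $P_\sigma=\frac12(1+i\sigma E^{-1}\partial_t)$ selects the annihilation or creation part of the field. We write $W_\sigma=P_\sigma W$, and $W_{\sigma\sigma'}$ if $P_{\sigma'}$ also acts on the second argument. The occupation number is
$$n(t)=2E\,W_{-+}(t,t)=\frac{\partial_t\partial_{t'}F+E^2F}{2E}\Big|_{t'=t}-\frac12 . \tag{3}$$
At $t=t'=0$ we prescribe $2EW_{-+}=\tilde n$, $2EW_{+-}=1+\tilde n$ and $W_{\pm\pm}=0$. The value $M(0)$ is the positive solution of the resulting gap equation.

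The first stage is governed by the Boltzmann collision term. After the angular integrations it is
$$\mathcal C[f](k_1)=\int\frac{d\omega_2\,d\omega_3}{128\pi^3\omega_1}\,\frac{\min_ik_i}{k_1}\,\big[(1+f_1)(1+f_2)f_3f_4-f_1f_2(1+f_3)(1+f_4)\big], \tag{4}$$
where $\omega_4=\omega_1+\omega_2-\omega_3$ and all $k_i\in[0,\Lambda]$. It conserves number and energy, and it vanishes on the Bose distributions
$$n_y=(e^{\beta\omega-\alpha}-1)^{-1},\qquad y=(\beta,\alpha),\quad \beta>0,\quad \alpha<\beta m .$$

The second stage is governed by the following rate, in which $n_i=n_y(k_i)$:
$$R(y)=\frac{1-e^{2\alpha}}{24}\prod_{i=1}^6\int_{k_i}\frac1{2\omega_i}\,(2\pi)^4\delta^4(k_1+k_2-k_3-\dots-k_6)\;n_1n_2\prod_{i=3}^6(1+n_i)\sum_P\frac{\Theta(\Lambda-|\vec P|)}{(P^2-m^2)^2}. \tag{5}$$
Here $P$ runs over the internal four-momenta of the ten tree diagrams for $2\to4$. We define $y(\zeta)$ by
$$\frac{d}{d\zeta}\int_kn_y=R(y),\qquad \frac d{d\zeta}\int_k\omega\,n_y=0,\qquad y(0)=y_0 . \tag{6}$$
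Our result is the following.

> *Let $\tilde n\ge0$ have bounded variation. Suppose that the solution $f_B(\xi)$ of $\partial_\xi f=\mathcal C[f]$ with $f_B(0)=\tilde n$ exists for all $\xi\geq0$ and converges in norm to a Bose distribution $n_{y_0}$. This holds, in particular, for all $\tilde n$ in a neighbourhood of any $n_y$. Then for all sufficiently small $\lambda>0$, equations (1), (2) have a unique global solution, and*
> $$\sup_{t\ge0}\,\sup_k|n(t)-f_*(t)|\le C\lambda^{1/3},\qquad f_*(t):=f_B(\lambda^2t)-n_{y_0}+n_{y(\lambda^4t)}, \tag{7}$$
> *where $C$ depends only on $m$, $\Lambda$ and $\tilde n$. Moreover $\alpha(\zeta)\to0$ monotonically and exponentially fast.*

The proof is a continuity argument. After some preparations we assume four bounds, (A1)–(A4), up to a time $T$. We solve (1) under these assumptions and then recover each bound with room to spare. We abbreviate
$$\varepsilon=\lambda^2,\qquad\delta=\lambda^{2/3},\qquad L=\log(1/\lambda),\qquad\langle x\rangle=1+|x|,\qquad\theta(t,s)=\int_s^tE\,dt_1 .$$
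For a function of two times, $\tau$ is the distance between them. The symbol $O(\cdot)$ refers to the norm $\|\cdot\|$. Constants, including those implied by $\lesssim$, never depend on $\lambda$ or on any time.

We will repeatedly use that $1\leftrightarrow3$ processes are forbidden with a gap. Since $(\omega_1+\omega_2+\omega_3)^2\ge|\vec k_1+\vec k_2+\vec k_3|^2+9m^2$, we have
$$\omega_1+\omega_2+\omega_3-\omega(|\vec k_1+\vec k_2+\vec k_3|)\ge c>0 \tag{8}$$
below the cutoff. The same holds with $E$ in place of $\omega$.

We begin with the decay of propagators in position space. Let $|M|\le A_0\lambda$ for a constant $A_0$. By a *phase* we mean a finite sum $\psi=\sum_i\pm\theta(t_i,t_i')$ with $t_i\ge t_i'$. Its length is $\ell=1+\sum(t_i-t_i')$, and its net length is $\tau_\psi=\sum\pm(t_i-t_i')$. Put
$$\Phi_\tau(r)=\langle\tau\rangle^{-1}\langle r\rangle^{-1/2}\big\langle r/\langle\tau\rangle\big\rangle^{-3/2}.$$
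For every function $b(k)$ we claim
$$|(be^{-i\psi})^\vee(r)|\lesssim\|b\|\langle\varepsilon\ell\rangle\times\begin{cases}\Phi_{\tau_\psi}(r)&\text{if all signs agree or }|\tau_\psi|\ge C_1\lambda\ell,\\ \langle r\rangle^{-1}\langle r/\ell\rangle^{-1}&\text{always},\\ \langle\tau_\psi\rangle^{-1/2}&\text{if }r=0.\end{cases} \tag{9}$$

To prove this, expand $E$ in $M$. This gives $\psi=\tau_\psi\omega+\tau'/\omega+O(\varepsilon\ell)$ with $|\tau'|\lesssim\lambda(\ell-1)$. We absorb the last term into $b$, which costs the factor $\langle\varepsilon\ell\rangle$. For $r\ge1$ the transform is $r^{-1}$ times integrals $\int kb\,e^{i(\pm kr-\psi)}dk$. We use van der Corput's lemma [22]: if $\varphi$ is real and $|\varphi''|\ge a$ on an interval, then $|\int be^{i\varphi}|\lesssim a^{-1/2}\|b\|$.

In the first case put $a=|\tau_\psi|$. If $a\le1$, the phase can be absorbed into $b$, and integration by parts gives $\langle r\rangle^{-2}$. If $a>1$ and $C_1$ is large, then $\psi'=kg$, where $|g|$, $\|g\|$ and $|\psi''|$ are all comparable to $a$. The region $k\le Cr/a$ contributes at most $Cra^{-3/2}$ to the integral, by van der Corput's lemma. On the rest we integrate by parts. There $k/(\psi'\mp r)=1/(g\mp r/k)$ has norm $O(1/a)$. The transform is therefore $\lesssim a^{-3/2}+(ar)^{-1}$, which suffices for $1\le r\le Ca$. For $r\le1$ and for $r\ge Ca$, one integration by parts gives $a^{-1}$ and $r^{-2}$ respectively.

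The second case follows from the trivial bound $\langle r\rangle^{-1}$ and, for $r\ge C\ell$, one integration by parts. In the third case we use $\omega$ as the integration variable. If $|\tau'|\le m^2|\tau_\psi|/2$ we integrate by parts. Otherwise $|\partial_\omega^2\psi|\gtrsim|\tau_\psi|$ and van der Corput's lemma applies. This proves (9).

To return to momentum space, note that $\sin(kr)/kr$ has variation $\lesssim\log(2+r)$ and that $|\partial_k\theta|\lesssim k\tau$. Hence, for $\sigma=0,\pm1$,
$$\|e^{i\sigma\theta}\,X*Y*Z\|\lesssim\big[\,|X^\vee Y^\vee Z^\vee|\,\big]_\tau,\qquad [h]_\tau:=\int_0^\infty h(r)\Big(\log(2+r)+\frac{\langle\tau\rangle}{\langle r\rangle}\Big)r^2dr . \tag{10}$$
Direct integration gives $[\Phi_\tau^3]_\tau\lesssim\langle\tau\rangle^{-3/2}\log(2+\tau)$.

Next we collect the properties of the two kinetic equations. For a distribution $f$ put $f_+=1+f$ and $f_-=f$, and define
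$$W^0_\sigma(\tau)=\frac{f_\sigma e^{-i\sigma\omega\tau}}{2\omega},\qquad S^0=\frac16W^0*W^0*W^0,\qquad G^0_\sigma[f]=\int_0^\infty\frac{e^{i\sigma\omega\tau}S^0(\tau)}{2\omega}\,d\tau, \tag{11}$$
where $W^0=W^0_++W^0_-$. For $M=0$ the factor $\langle\varepsilon\ell\rangle$ in (9) is absent, so (10) shows that $G^0_\sigma$ is a bounded cubic polynomial in $f$. Performing the time integral and using (8) gives
$$\mathcal C[f]=2\,{\rm Re}\,G_-^0\,(1+f)-2\,{\rm Re}\,G_+^0\,f .$$
The damping rate is $\Gamma=2\,{\rm Re}(G^0_+-G^0_-)$. For $f=n_y$ it is continuous in $k$, and (4) shows that it is strictly positive on $[0,\Lambda]$.

Linearize (4) by writing $f=n_y+n_y(1+n_y)h$. The resulting operator $\mathcal L=-\Gamma+\mathcal K$ is self-adjoint in $L^2(n_y(1+n_y)k^2dk)$. Its quadratic form is minus the integral of $(h_1+h_2-h_3-h_4)^2$ against a positive weight, so its null space is spanned by $1$ and $\omega$.

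For fixed $\omega_2$ and $\omega_3$, the factor $\min_ik_i/k_1$ lies in $[0,1]$ and has boundedly many intervals of monotonicity in $k_1$. Hence $\mathcal Kh=\int\kappa(\cdot,\omega')h(\omega')\,d\omega'$ with $\|\kappa(\cdot,\omega')\|\le C$. It follows that $\mathcal K$ is Hilbert–Schmidt and that $\|\mathcal Kh\|\lesssim\|h\|_{L^2}$. By Weyl's theorem $\mathcal L$ has a spectral gap. The formula
$$h(\xi)=e^{-\Gamma\xi}h(0)+\int_0^\xi e^{-\Gamma(\xi-\xi')}\mathcal Kh(\xi')\,d\xi'$$
transfers the exponential decay on the complement of the null space to the norm $\|\cdot\|$. In particular $e^{\xi\mathcal L}$ is bounded for $\xi\ge0$.

Since $\mathcal C$ is a bounded polynomial, every $f$ sufficiently close to a Bose distribution therefore relaxes exponentially to $\Pi f$, the Bose distribution with the same number and energy. The constants are uniform on compact sets of $y$, because the quadratic forms are comparable there. This proves the assertion about neighbourhoods, and it shows that $f_B\to n_{y_0}$ exponentially.

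For (6), let a bar denote the average with weight $n_y(1+n_y)$. At fixed energy $d\beta/d\alpha=\overline\omega/\overline{\omega^2}$, which lies in $(0,1/m)$. Moving $\alpha$ from $\alpha_0$ to $0$ therefore preserves $\beta>0$ and $\alpha<\beta m$. The particle number has positive derivative in $\alpha$ along this arc, by the Cauchy–Schwarz inequality.

The denominators in (5) stay away from zero by (8), so the integral is smooth in $y$. It is positive, because two particles with momenta near $\pm\sqrt3\,m$ can produce four slow ones. Thus $R$ has the sign of $-\alpha$ and a simple zero at $\alpha=0$. This proves the statement about $\alpha(\zeta)$. We fix $\gamma>0$ such that $\Gamma\ge8\gamma$ on the whole arc.

We now turn to the resummed equation. By (9) and (10), the triple convolution is bounded in $\|\cdot\|$. Hence (1), (2) form a Volterra system with a locally Lipschitz right-hand side. It has a unique local solution, which continues as long as the $\|W_{\sigma\sigma'}\|$ stay bounded. From this solution we define
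$$p_\sigma(t,s)=\frac{e^{i\sigma\theta(t,s)}S(t,s)}{2\sqrt{E(t)E(s)}},\qquad G_\sigma(t)=\int_0^tp_\sigma(t,s)\,ds,\qquad \dot f=2\,{\rm Re}\,G_-\,(1+f)-2\,{\rm Re}\,G_+\,f, \tag{12}$$
with $f(0)=\tilde n$. Note that $p_\sigma(s,t)=\overline{p_\sigma(t,s)}$. Let $D=\partial_t+\partial_s$. We assume that for $t\le T$:

- **(A1)** $|M|\le A_0\lambda$, and $\int_0^T\langle\tau\rangle^{1/3}e^{\gamma\varepsilon\tau}\|p_\sigma\|\,ds\le A\varepsilon$ for $\sigma=0,\pm1$.
- **(A2)** $|\dot M|,|\ddot M|\le\varepsilon\delta$, and $\int_0^Te^{\gamma\varepsilon\tau}\|Dp_\pm\|\,ds\le\varepsilon\delta$.
- **(A3)** $\int_I\|G_\pm-\varepsilon G^0_\pm[f]\|\,dt\le\lambda^{1/3}$ for all intervals $I\subset[0,T]$ with $|I|\le1/\varepsilon$.
- **(A4)** $\|f-f_*\|\le\lambda^{1/4}$.

Here $A_0$ is fixed larger than $\sup_{t,\lambda}\int_k(|f_*|+1)/\omega$, and $A$ will be chosen below. All four assumptions hold strictly at $T=0$.

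The first task is to construct the dressed retarded propagator. Put $h=\bar p_--p_+$ and
$$z(t,s)=\int_s^th(t,s_1)\,ds_1,\qquad U(t,s)=e^{\int_s^tz(t_1,s)dt_1},\qquad V(t,s)=e^{\int_s^tz(t_1,0)dt_1}.$$
By (A3) and (A4), $-2\,{\rm Re}\,z(t,0)$ is close to $\varepsilon\Gamma[f_*(t)]$ on average. The rate $\Gamma[f_*]$ exceeds $7\gamma$ once $\varepsilon t$ exceeds a constant. Thus $\sup_k|V|\lesssim e^{-2\gamma\varepsilon\tau}$, while the exponent of $V$ has norm $\lesssim\langle\varepsilon\tau\rangle$. By (A1), the exponents of $U$ and $V$ differ by $O(\varepsilon\int_0^\infty\langle x\rangle^{-1/3}e^{-\gamma\varepsilon x}dx)=O(\delta)$. Therefore
$$\|V\|\le Ce^{-\gamma\varepsilon\tau},\qquad U=V\,(1+O(\delta)), \tag{13}$$
with $C$ independent of $A$.

Let $u(t,s)$, $t\ge s$, solve
$$(\partial_t^2+E^2)u-\int_s^tK(t,s_1)u(s_1,s)\,ds_1=0,$$
with $u=(2E)^{-1/2}$ and $\partial_tu=-iEu$ at $t=s$. The imaginary part of (1) shows that $\rho$ solves the same equation with initial data $0$ and $1$. It is therefore the retarded Green's function, and $\rho=i(u-\bar u)/\sqrt{2E(s)}$. We compare $u$ with
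$$u_0(t,s)=(2E(t))^{-1/2}e^{-i\theta(t,s)}U(t,s). \tag{14}$$
Inserting $u_0$ into the equation leaves the residual $e^{-i\theta}Z$. With $\eta=\dot E/2E$,
$$\sqrt{2E}\,Z=U\big[\partial_tz-\dot\eta+(z-\eta)^2\big]-2iE\int_s^th(t,s_1)\big[U(t,s)-U(s_1,s)\big]ds_1 . \tag{15}$$
Here
$$\partial_tz=h(t,s)+\int_s^tDh\,ds_1,\qquad \|U(t,s)-U(s_1,s)\|\lesssim\delta\,(t-s_1)^{1/3}e^{-\gamma\varepsilon(s_1-s)} .$$
The initial derivatives of $u$ and $u_0$ differ by $O(\varepsilon\delta)$. We account for this by adding to $Z$ a point mass at $t=s$.

Let $Z''$ consist of this point mass and the term containing $h(t,s)$, and let $Z'$ be the rest. Then (A1), (A2) and Duhamel's formula give
$$\|Z'\|\lesssim\varepsilon\delta\,e^{-\gamma\varepsilon\tau},\qquad\int_s^Te^{\gamma\varepsilon\tau}\|Z''\|\,dt\lesssim\varepsilon,\qquad u=u_0-\int_s^t\rho(t,t_1)e^{-i\theta(t_1,s)}Z(t_1,s)\,dt_1 . \tag{16}$$

Iterating the last equation expresses $u$ as a sum of *chains*. A chain of order $j$ is an integral over $s\le t_1\le\dots\le t_j\le t$ of $j$ factors $e^{-i\theta}Z$ and a last factor $u_0$. Each factor may be complex conjugated. We give it the sign $-$ if it is, and $+$ otherwise.

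By the *mass* of a term we mean the integral of the norm of its integrand, with the phase removed. By (13) and (16), the chains of order $j$ have total mass at most $C(C\delta)^je^{-7\gamma\varepsilon\tau/8}$, so the series converges. Since ${\rm Im}\,u_0(t,t)=0$, the operator $P_\sigma$ produces no boundary terms and acts only on the last factor. It multiplies this factor by $1+O(\varepsilon)$ if its sign is $\sigma$, and by $O(\varepsilon)$ otherwise.

We can now determine the full propagator. Solving (1) in each time argument gives
$$W(t,t')=(1+\tilde n)\,u(t,0)\bar u(t',0)+\tilde n\,\bar u(t,0)u(t',0)+\int_0^t\!ds\int_0^{t'}\!ds'\,\rho(t,s)S(s,s')\rho(t',s'). \tag{17}$$
Call a two-time function $X$ a *remainder* if, for all $b$,
$$|(bX)^\vee(r)|\lesssim\|b\|e^{-\gamma\varepsilon\tau/2}\Psi(r),\qquad|(bX)^\vee(0)|\lesssim\|b\|\,\varepsilon L,\qquad\Psi:=L\Phi_{1/\varepsilon}+\frac{\lambda\delta}{\langle r\rangle\langle\varepsilon r\rangle}. \tag{18}$$
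We claim that $W_{++}$ and $W_{--}$ are remainders, and that for $t\ge t'$
$$W_{\sigma,-\sigma}(t,t')=e^{-i\sigma\theta(t,t')}\left[\frac{V_\sigma(t,t')\,f_\sigma(t')}{2\sqrt{E(t)E(t')}}+O(\delta e^{-\gamma\varepsilon\tau/2})\right]+\text{remainder}, \tag{19}$$
where $V_+=V$ and $V_-=\bar V$. The case $t<t'$ follows by conjugation.

Each term of (17) consists of two chains, joined by $S$ or by the initial data. The exponential weights supply a factor $e^{-\gamma\varepsilon|t-t'|/2}e^{-c\varepsilon\ell}$, which absorbs all powers of $\langle\varepsilon\ell\rangle$. We also use $\langle\varepsilon r\rangle\le\langle\varepsilon\ell\rangle\langle r/\ell\rangle$. There are four kinds of terms.

(i) Terms containing a factor $Z''$, or an $O(\varepsilon)$ factor from $P_\sigma$ or $P_{\sigma'}$, have total mass $O(\varepsilon)$. They form a remainder by the second line of (9).

(ii) Among the others, suppose that the sign changes inside a chain at the time $t_i$. We integrate over $t_i$ first. Then $\ell$ stays fixed, while $\tau_\psi$ varies with slope $\pm2$. We use the first line of (9) where $|\tau_\psi|\ge C_1\lambda\ell$ and the other two lines elsewhere. Up to powers of $\langle\varepsilon\ell\rangle$, this integration together with one factor $\varepsilon\delta$ gives
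$$\varepsilon\delta\left[\frac{\log(2+\ell)}{\langle r\rangle^{1/2}\langle r/\ell\rangle^{3/2}}+\frac{\lambda\ell}{\langle r\rangle\langle r/\ell\rangle}\right],\qquad\text{and at }r=0:\quad\varepsilon\delta\big[\log(2+\ell)+\sqrt{\lambda\ell}\,\big].$$
The other ordered times of that chain give $(C\varepsilon\delta\ell)^{j-1}/(j-1)!$. This is summable against the exponential weight, and the remaining integrations give $O(1)$. Since $\delta\lambda^{-1/2}\le1$, these terms form a remainder. Their total mass is $O(\delta)$.

(iii) In all remaining terms the two chains have the constant signs $\sigma$ and $\sigma'$. If $\sigma=\sigma'$, only the last term of (17) contributes. Let $s_0=\min(s,s')$, and absorb the phase between $s$ and $s'$ into $p_\pm$. What is left is the phase $\sigma[\theta(t,s_0)+\theta(t',s_0)]$, whose signs agree. By (A1) and (9) the contribution is bounded by $\varepsilon\int_0^\infty e^{-c\varepsilon x}\Phi_x\,dx\lesssim L\Phi_{1/\varepsilon}$. It is again a remainder.

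(iv) If $\sigma'=-\sigma$, the phase is $\sigma\theta(t,t')$, and chains of positive order contribute $O(\delta)$. By (13), the chains of order zero give $e^{-i\sigma\theta}/2\sqrt{E(t)E(t')}$ times
$$f_\sigma(0)V_\sigma(t,0)\overline{V_\sigma(t',0)}+\int_0^t\!ds\int_0^{t'}\!ds'\,V_\sigma(t,s)\,p_\sigma(s,s')\,\overline{V_\sigma(t',s')},$$
up to $O(\delta)$. We drop the region $s>t'$ and replace $s$ and $s'$ by $\max(s,s')$ in both factors $V_\sigma$. Each step costs $O(\varepsilon^{1/3})=O(\delta)$, because of the weight $\langle\tau\rangle^{1/3}$ in (A1). The result is
$$V_\sigma(t,t')\Big[f_\sigma(0)|V(t',0)|^2+\int_0^{t'}|V(t',s)|^2\,2\,{\rm Re}\,G_\sigma(s)\,ds\Big].$$
By (12) the bracket equals $f_\sigma(t')$. This proves (19).

Terms of kind (iii) do not occur in $W_{-+}$. The mass bounds in (i) and (ii) therefore also give
$$\sup_k|n(t)-f(t)|\lesssim\delta . \tag{20}$$

We next recover (A1)–(A3). Elementary integration gives
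$$[\Phi_\tau^2\Psi]_\tau\lesssim\big(\varepsilon L\langle\tau\rangle^{-1/2}+\lambda\delta\langle\tau\rangle^{-1}\big)\log(2+\tau),\qquad[\Psi^3]_\tau\lesssim\varepsilon^{3/2}L^4\langle\varepsilon\tau\rangle+(\lambda\delta)^3(L^2+\tau).$$
Since $\Phi\Psi^2\le\Phi^2\Psi+\Psi^3$, every cubic term containing a remainder is controlled by
$$\int_0^\infty e^{-c\varepsilon\tau}\,[\Phi_\tau^2\Psi+\Psi^3]_\tau\,d\tau\lesssim\lambda L^4 . \tag{21}$$
With the additional weight $\langle\tau\rangle^{1/3}$ the bound becomes $\lambda^{1/3}L^4$, which still tends to zero.

The terms without a remainder contribute at most $C\varepsilon\int\langle\tau\rangle^{-7/6}\log(2+\tau)\,d\tau$ to the integral in (A1). For small $\lambda$ this constant is independent of $A$, by (13), (19) and (A4). We choose $A$ so that $A\varepsilon$ is four times this bound. Moreover (19) gives $M=\frac\lambda2\big[\int_k(f+\frac12)/\omega+o(1)\big]$. Hence (A1) holds strictly.

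For (A2) we use the identities
$$DW=-i\sum_{\sigma,\sigma'}\big(\sigma E(t)+\sigma'E(s)\big)W_{\sigma\sigma'},\qquad\frac{d^2}{dt^2}F(t,t)=-4E^2(W_{++}+W_{--})+2\,{\rm Re}\,J . \tag{22}$$
Since $\|E(t)-E(s)\|\lesssim\varepsilon\delta\tau$, the function $(DW)^\vee$ is bounded by $\varepsilon\delta\tau\,\Phi_\tau+\Psi$ times the damping factor. Differentiating the prefactor in $p_\pm$ likewise costs only $\varepsilon\delta\langle\tau\rangle$. By (10) and (21), the integral in (A2) is then $\lesssim\varepsilon\lambda L^4\ll\varepsilon\delta$.

To bound $J(t,s)$, insert (19) into (1), split $\theta(s_1,s)=\theta(t,s)-\theta(t,s_1)$, and use (A1). This shows that $J/\varepsilon$ is a sum of terms $e^{\mp i\theta(t,s)}O(1)$ and a function $X$ with $|(bX)^\vee|\lesssim\|b\|\Psi$. Now (18) and (22) give $|\dot M|,|\ddot M|\lesssim\lambda\varepsilon L\ll\varepsilon\delta$. Hence (A2) holds strictly.

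For (A3), let $s\le t$ and $\tau\le1/\lambda$. Then $\theta-\omega\tau=O(\lambda\tau)$, while $V-1$ and $f(t)-f(s)$ are $O(\varepsilon\tau)$. So
$$W_\sigma(t,s)=e^{-i\sigma\omega\tau}\Big[\frac{f_\sigma(t)}{2\omega}+O(\delta+\lambda\langle\tau\rangle)\Big]+\text{remainder}. \tag{23}$$
We use this for $\tau\le1/\lambda$, and the decay of $[\Phi_\tau^3]_\tau$ for larger $\tau$. With $S^0$ evaluated at $f(t)$, we obtain
$$\int_0^t\Big\|p_\pm(t,s)-\varepsilon\frac{e^{\pm i\omega\tau}S^0(\tau)}{2\omega}\Big\|\,ds\lesssim\varepsilon\lambda^{1/2}L . \tag{24}$$
The part $\tau>t$ of the integral in (11) is $O(\langle t\rangle^{-1/3})$. The integral in (A3) is therefore $\lesssim\lambda^{1/2}L$, so (A3) holds strictly. We have also obtained
$$\dot f=\varepsilon\,\mathcal C[f]+\varepsilon\,O\big(\lambda^{1/2}L+\langle t\rangle^{-1/3}\big). \tag{25}$$

Equation (25) justifies the Markov approximation. Its error is far too large, however, to decide what happens to the energy and to the particle number $N=\int_kn$ at times $\varepsilon^{-2}$. For these we return to (1). Define the symmetric form
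$$\{X_1,X_2,X_3,X_4\}=\int d^3x\prod_jX_j^\vee .$$
Equivalently, this is the integral of $\prod_jX_j(k_j)$ over four momenta with sum zero.

At equal times ${\rm Re}\,\partial_{t'}J=-2\,{\rm Im}\int_0^tS\,\partial_tW\,ds$. It follows that
$$\frac12\int_k(\partial_t\partial_{t'}F+\omega^2F)\big|_{t'=t}+\frac{M^2}{2\lambda}+\frac\varepsilon{12}\,{\rm Im}\int_0^t\{W,W,W,W\}(t,s)\,ds$$
is exactly conserved. Quartic expressions are controlled by
$$\int\Phi_\tau^4\,d^3x\lesssim\langle\tau\rangle^{-3},\qquad\int_0^\infty d\tau\,e^{-c\varepsilon\tau}\int(\Phi_\tau^3\Psi+\Psi^4)\,d^3x\lesssim\lambda\delta . \tag{26}$$
Hence $\int_k\omega\,n(t)=\int_k\omega\,\tilde n+O(\lambda)$ for all $t\le T$.

For the particle number we differentiate (3), use $\partial_tW=-iE(W_+-W_-)$, and symmetrize. This gives
$$\dot N=\frac\varepsilon{12}\,{\rm Re}\sum_{\sigma_1,\dots,\sigma_4}Q\int_0^t\{W_{\sigma_1},\dots,W_{\sigma_4}\}\,ds+\int_k\dot E\,(W_{++}+W_{--})(t,t), \tag{27}$$
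where $Q=\sum_j\sigma_j$. By (A2) and (18), the last term is $O(\varepsilon^2\delta L)$.

Binary collisions have $Q=0$ and drop out exactly. For $Q\ne0$ the frequency $\Omega=\sum_j\sigma_jE(k_j,t)$ stays away from zero, by (8). We can therefore integrate by parts in $t$, using
$$\partial_tW_\sigma=-i\sigma EW_\sigma+\frac{i\sigma J}{2E}-\eta\,(W_\sigma-W_{-\sigma}). \tag{28}$$
Choose a real $\chi\in C_c^\infty(\mathbb R)$ with $\chi(\Omega)=1/\Omega$ on the range of these frequencies. Let $\{\cdots\}_\chi$ be the form with $\chi(\Omega)$ inserted into the momentum integral. Fourier expansion of $\chi$ writes this multiplier as a rapidly convergent superposition of products $\prod_je^{iv\sigma_jE_j}$, and $\|e^{ivE}\|\lesssim\langle v\rangle$. All our bounds therefore hold for $\{\cdots\}_\chi$ as well. In particular
$$\mathcal X(t):=-\frac\varepsilon{12}\,{\rm Im}\sum Q\int_0^t\{W_{\sigma_1},\dots,W_{\sigma_4}\}_\chi\,ds=O(\varepsilon).$$
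Differentiating $\mathcal X$ with (28) and subtracting from (27) gives
$$\frac d{dt}(N-\mathcal X)=B+\frac\varepsilon6\,{\rm Re}\sum Q\sigma_4\int_0^t\{W_{\sigma_1},W_{\sigma_2},W_{\sigma_3},J/E\}_\chi\,ds+O(\varepsilon^2\delta L), \tag{29}$$
with the boundary term $B=\frac\varepsilon{12}\,{\rm Im}\sum Q\,\{W_{\sigma_1},\dots,W_{\sigma_4}\}_\chi(t,t)$.

The boundary term is almost a total derivative. Write $F=F(t,t)$ and $c_\sigma=f_\sigma/2E$. By (19), $W_\sigma(t,t)=c_\sigma+O(\delta)+\text{remainder}$. Its imaginary part is $\sigma\dot F/4E$, which is a remainder by (22). Since $\int(\delta\Phi_0^3\Psi+\Phi_0^2\Psi^2+\Psi^4)\,d^3x\lesssim\lambda\delta^2$, we find
$$B=\frac\varepsilon{12}\sum Q\sigma_4\,\{c_{\sigma_1},c_{\sigma_2},c_{\sigma_3},\dot F/E\}_\chi+O(\varepsilon^2\lambda^{1/3}).$$
The displayed sum is the time derivative of an $O(\varepsilon)$ quantity, up to an error $O(\varepsilon\|\dot f\|+\varepsilon^2\delta)$. We bound $\dot f$ by (25).

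The integral in (29) already has size $\varepsilon^2$, so the leading form of its propagators suffices. By (26), we may discard the remainders and the region $\tau>1/\lambda$, at relative cost $O(\lambda\delta)$. Define
$$J^0(\tau)=\int_0^\infty K^0(\tau_1)W^0(\tau-\tau_1)\,d\tau_1+\int_\tau^\infty S^0(\tau_1)\frac{\sin\omega(\tau_1-\tau)}\omega\,d\tau_1,\qquad K^0=-2\,{\rm Im}\,S^0,$$
evaluated at $f(t)$. In (1) we use (23) and (24) for memory times $t-s_1\le1/\lambda$, and (A1) for longer ones. Apart from the discarded terms, this gives
$$J(t,s)=\varepsilon J^0(\tau)+\varepsilon\sum_\pm e^{\pm i\omega\tau}\,O\big(\lambda^{1/3}+\lambda\langle\tau\rangle+\langle t\rangle^{-1/3}\big).$$
These errors, and those in (23), are integrable against $\langle\tau\rangle^{-3}$. There is therefore a function $\mathcal N=N+O(\varepsilon)$ such that
$$\dot{\mathcal N}=\varepsilon^2\mathcal R[f]+\varepsilon^2\,O\big(\lambda^{1/3}+\langle t\rangle^{-1/3}+\|\mathcal C[f]\|\big), \tag{30}$$
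where
$$\mathcal R[f]=\frac16\,{\rm Re}\sum Q\sigma_4\int_0^\infty\{W^0_{\sigma_1},W^0_{\sigma_2},W^0_{\sigma_3},J^0/\omega\}_\chi\,d\tau .$$
Here $\Omega$ is evaluated with $\omega$, which changes the result only by $O(\lambda)$. The functional $\mathcal R$ is a bounded polynomial in $f$ and does not depend on $\lambda$.

We now show that $\mathcal R[n_y]=R(y)$. Write $\tilde X(\nu)=\int e^{i\nu\tau}X(\tau)\,d\tau$. Split $S^0=\sum_qS_q$ according to $q=\sigma_1+\sigma_2+\sigma_3\in\{\pm1,\pm3\}$. The functions $\tilde S_q$ are non-negative and compactly supported. They are Hölder continuous by (10), so the principal values below are well defined. By (8),
$${\rm supp}\,\tilde S_{\pm3}\subset\{\pm\nu\ge\omega+c\},\qquad{\rm supp}\,\tilde S_{\pm1}\subset\{\pm\nu\ge-\omega+c\}. \tag{31}$$

The imaginary part of $\tilde J^0$ is $\frac12[\tilde S^0(\nu)\tilde W^0(-\nu)-\tilde S^0(-\nu)\tilde W^0(\nu)]$. This is the coefficient of the pinch singularity found in [2,3], and it vanishes because $\mathcal C[n_y]=0$. Hence $\tilde J^0=\sum_{q}\tilde J_{q}$ is real, with
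$$\tilde J_q=\tilde W^0_q\int_0^\infty K^0(\tau)\cos\nu\tau\,d\tau+\tilde S_q\;{\rm PV}\frac1{\omega^2-\nu^2},\qquad\tilde W^0_{\pm3}:=0 .$$
Since all transforms are real, ${\rm Re}\int_0^\infty d\tau$ equals $\frac12\int_{-\infty}^\infty d\tau$. The first three lines then carry the frequency $-\nu$, and the sum over $\sigma_4$ is
$$\sum_{\sigma_4}\frac{\sigma_4(q+\sigma_4)}{\sigma_4\omega-\nu}=\frac{2(q\omega+\nu)}{\omega^2-\nu^2}.$$
Therefore
$$\mathcal R[n_y]=\sum_{q,q'}\int_k\int\frac{d\nu}{2\pi}\,\frac{q+\nu/\omega}{\omega^2-\nu^2}\,\tilde S_q(-\nu)\,\tilde J_{q'}(\nu). \tag{32}$$
By (31), the fraction has no pole on the support of $\tilde S_q(-\nu)$.

For a Bose distribution $\tilde S_{-q}(-\nu)=e^{-\beta\nu+\alpha q}\tilde S_q(\nu)$, and the same relation holds for $\tilde J_q$. Averaging (32) over the substitution $(q,q',\nu)\to(-q,-q',-\nu)$ therefore inserts the factor $\frac12(1-e^{\alpha(q+q')})$. All terms with $q+q'=0$ cancel.

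By (31), the other terms vanish unless $q+q'=\pm2$, and then they vanish near $\nu=\pm\omega$. Thus only the second term of $\tilde J_{q'}$ contributes, and the principal value is not needed. Symmetrizing under $(q,q',\nu)\to(q',q,-\nu)$ replaces $q+\nu/\omega$ by $(q+q')/2$. The cases $q+q'=2$ and $q+q'=-2$ contribute equally, so
$$\mathcal R[n_y]=(1-e^{2\alpha})\int_k\int\frac{d\nu}{2\pi}\,\frac{2\tilde S_3(-\nu)\tilde S_{-1}(\nu)+\tilde S_1(-\nu)\tilde S_1(\nu)}{(\omega^2-\nu^2)^2}. \tag{33}$$
On inserting (11), the two terms acquire the combinatorial factors $2\cdot3/36=4/24$ and $9/36=6/24$. These correspond to the four tree diagrams in which the incoming particles meet at one vertex and the six in which they do not. This is exactly (5).

It remains to recover (A4). Put $\xi=\varepsilon t$ and consider first $\xi\le L^2$. By (25) and (A4), the difference $\Delta=f-f_B$ obeys the Boltzmann equation linearized at $n_{y_0}$, with two additional terms. One has norm $\lesssim(e^{-c\xi}+\lambda^{1/4})\|\Delta\|$. The other is a source whose integrated norm is $\lesssim\lambda^{1/2}L^3$. Since $e^{\xi\mathcal L}$ is bounded, Gronwall's inequality gives $\|\Delta\|\lesssim\lambda^{1/2}L^3$. On this interval also $f_*-f_B=O(\varepsilon L^2)$.

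For $\xi\ge L^2$, assumption (A4) keeps $f$ close to the arc $y(\zeta)$. Let $d=\|f-\Pi f\|$. Choose a fixed time $\xi_1$ after which the Boltzmann flow has halved $d$. Comparing (25) with this flow on intervals of length $\xi_1$ gives
$$d(\xi+\xi_1)\le\tfrac12d(\xi)+C\lambda^{1/2}L,$$
with a bound of the same order at intermediate times. Hence $d\lesssim\lambda^{1/2}L^3$ for all $\xi\ge L^2$, and the same bound holds for $\|\mathcal C[f]\|$.

By (20) and energy conservation, $\Pi f$ has the initial energy and the particle number $\mathcal N$, both up to $O(\delta)$. Regard $R$ as a function of the particle number at the initial energy. With $\zeta=\varepsilon^2t$, equation (30) becomes
$$\frac{d\mathcal N}{d\zeta}=R(\mathcal N)+O(\lambda^{1/3}).$$
Let $N_*(\zeta)=\int_kn_{y(\zeta)}$. The difference $e=\mathcal N-N_*$ is $O(\lambda^{1/3})$ at $\xi=L^2$. By (A4) it satisfies
$$\frac{de}{d\zeta}=\big[R'(N_*)+O(\lambda^{1/4})\big]e+O(\lambda^{1/3}).$$
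Since $R'(N_*(\zeta))$ tends to a negative limit, $e=O(\lambda^{1/3})$ uniformly in $\zeta$.

Thus $\|f-f_*\|\lesssim\lambda^{1/3}$ on $[0,T]$, and (A4) holds strictly. The chain expansion bounds $\|W_{\sigma\sigma'}\|$ on finite time intervals. The solution therefore continues, and by continuity (A1)–(A4) hold for every $T$. Together with (20), this proves (7). ∎

We can now return to the interpretation given in [3]. Suppose that $\tilde n=n_{y_0}$ with $\alpha_0\neq0$. Then $\Gamma_{\rm eff}=0$, and the lowest-order pinch singularity is absent. Nevertheless (7) and (30) give
$$N(T)-N(0)=\lambda^4R(y_0)\,T+O\big(\lambda^2+\lambda^{13/3}T+\lambda^8T^2\big),\qquad R(y_0)\neq0 . \tag{34}$$
This is a second golden rule, which dominates for $\lambda^{-2}\ll T\ll\lambda^{-4}$. Equation (6) is its resummation.

More generally, whenever $\alpha_0\ne0$ the particle number stays a finite distance from its thermal value up to times $c\lambda^{-4}$. The distribution is within $O(\lambda^{1/3})$ of the thermal one at all times later than $C\lambda^{-4}\log(1/\lambda)$. The inverse damping rate therefore sets only the time of kinetic equilibration. Equation (19) also identifies the distribution that enters the dressed propagator: it is the one at the earlier of the two times, as in the ansatz of [23].

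Finally, the resummation does not reproduce the tree-level rate of chemical equilibration. That rate is (5) with $\sum_P(P^2-m^2)^{-2}$ replaced by $\big[\sum_P(P^2-m^2)^{-1}\big]^2$, keeping the same cutoff. For $\beta m\to\infty$ at fixed $\alpha$, both integrals concentrate at the threshold where the four outgoing particles are at rest. There four channels have $P^2=9m^2$ and six have $P^2=-3m^2$. The ratio of the two rates therefore tends to
$$\frac{4/8^2+6/4^2}{(4/8-6/4)^2}=\frac7{16}.$$

In summary, we have proved that the self-consistent resummation of pinch singularities is described at all times by two successive kinetic equations: the Boltzmann equation on the scale $\lambda^{-2}$, and the rate equation (6) on the scale $\lambda^{-4}$. The theorem concerns the Hartree and sunset truncation at fixed cutoff, for homogeneous and isotropic states whose Boltzmann evolution relaxes without condensation. It makes no statement about the untruncated field theory. Within this setting it turns the Markov approximation into a controlled statement, determines the time of thermalization, and identifies exactly which part of the $2\leftrightarrow4$ golden rule the resummation retains.

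---

[1] N. P. Landsman and Ch. G. van Weert, Phys. Rep. **145**, 141 (1987).

[2] T. Altherr and D. Seibert, hep-ph/9405396.

[3] C. Greiner and S. Leupold, hep-ph/9804239.

[4] D. Boyanovsky, H. J. de Vega and S.-Y. Wang, hep-ph/9909369.

[5] P. Millington and A. Pilaftsis, arXiv:1211.3152.

[6] M. Drewes, S. Mendizabal and C. Weniger, arXiv:1202.1301.

[7] S. Juchem, W. Cassing and C. Greiner, hep-ph/0307353.

[8] A. Arrizabalaga, J. Smit and A. Tranberg, hep-ph/0503287.

[9] M. Lindner and M. M. Müller, hep-ph/0512147.

[10] B. Garbrecht and T. Konstandin, arXiv:0810.4016.

[11] S. Jeon and L. G. Yaffe, hep-ph/9512263.

[12] E. A. Calzetta, B. L. Hu and S. A. Ramsey, hep-ph/9910334.

[13] M. E. Carrington and St. Mrówczyński, hep-ph/0406097.

[14] E. A. Calzetta and B. L. Hu, hep-ph/0205271.

[15] G. Aarts and J. M. Martínez Resco, hep-ph/0303216.

[16] J. J. L. Velázquez and R. Winter, arXiv:1707.07544.

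[17] J. Lukkarinen and H. Spohn, arXiv:0807.5072; Invent. Math. **183**, 79 (2011).

[18] Y. Deng and Z. Hani, Invent. Math. **233**, 543 (2023).

[19] P. S. Madsen, P. T. Nam, H. Spohn and M.-B. Tran, arXiv:2605.13499.

[20] C. Greiner and S. Leupold, Ann. Phys. (N.Y.) **270**, 328 (1998).

[21] J. Shatah, Comm. Pure Appl. Math. **38**, 685 (1985).

[22] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.

[23] P. Lipavský, V. Špička and B. Velický, Phys. Rev. B **34**, 6933 (1986).
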